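\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{The Probability of Rectangles for Correlated Binary Strings up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be uniform binary strings of length $n$ with coordinatewise correlation $\rho$. Ordentlich, Polyanskiy and Shayevitz conjectured that, among sets of given sizes, concentric and opposite Hamming balls give the two extreme exponents of $\Pr[X\in A,Y\in B]$. Yu proved the conjecture, with bounds that differ from the value for balls by a power of $n$. We remove this power. For every $n$ and all sizes of $A$ and $B$, concentric balls maximize the probability up to a factor that depends only on $\rho$. For sizes $2^{\alpha n}$ and $2^{\beta n}$, opposite balls minimize it up to a factor independent of $n$. It follows that Borell's Gaussian noise stability bound holds on the cube up to a constant factor, with no assumption on influences, and that the small-set expansion theorem can be improved by a sharp logarithmic factor.
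\end{abstract}

\section{Introduction}

Fix $0<\rho<1$. We write bits as signs, and let $(X_i,Y_i)$, $1\le i\le n$, be independent pairs with law $P(x,y)=(1+\rho xy)/4$. For nonempty $A,B\subset\{\pm1\}^n$ put $\pi(A)=2^{-n}|A|$ and $P_{XY}(A\times B)=\Pr(X\in A,Y\in B)$. The question we study is: \emph{by what factor can a rectangle be more likely, or less likely, than a pair of Hamming balls of the same sizes?}

If $\pi(A)=\pi(B)=p$, hypercontractivity gives the small-set expansion bound \cite{od}
\begin{equation}\label{eq:sse}
P_{XY}(A\times B)\le p^{2/(1+\rho)},
\end{equation}
and reverse hypercontractivity gives the lower bound $p^{2/(1-\rho)}$ \cite{morss}. Even for $n\to\infty$ with $p$ fixed, balls miss \eqref{eq:sse} by a power of $\ln(1/p)$. For sizes $2^{\alpha n}$ and $2^{\beta n}$ the classical bounds have the wrong exponent. Ordentlich, Polyanskiy and Shayevitz \cite{ops} conjectured that balls give the right one. They proved this to first order as $\rho\to1$ for the maximum with $\alpha=\beta$, and as $\rho\to0$ for the minimum. Kirshner and Samorodnitsky \cite{ks} determined the maximum for equal sizes and all $\rho$, up to a factor polynomial in $n$. Yu \cite{yu} proved the whole conjecture, by showing that the time sharing in the strong small-set expansion theorem of \cite{yac,yubl} is unnecessary; see also \cite{yt}. To our knowledge these are the best bounds available. They leave a gap of a power of $n$, which we close.

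\emph{Notation:} Logarithms are natural, and a dot denotes a derivative. Unless stated otherwise, the positive constants $c,C$ and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\rho$. The weight $|x|$ is the number of $-1$'s in $x$, and $\BB_k=\{x:|x|\le k\}$. Let $A^*$ consist of the $|A|$ points of smallest weight, with ties broken uniformly at random, and define $B^*$ independently in the same way. Put
\[
\overline P=\EE\,P_{XY}(A^*\times B^*),\qquad \underline P=\EE\,P_{XY}\big(A^*\times(-B^*)\big).
\]
When $|A|$ and $|B|$ are volumes of balls, these are simply the probabilities for concentric and for opposite balls.

Our main results are the following.

\begin{theorem}\label{th:max}
There is a constant $C_\rho$ such that, for every $n$ and all nonempty $A,B\subset\{\pm1\}^n$,
\[
P_{XY}(A\times B)\le C_\rho\,\overline P .
\]
\end{theorem}

Theorem~\ref{th:max} is deduced from Proposition~\ref{pr:conc} in Section~\ref{sec:balls} and Theorem~\ref{th:hc} in Section~\ref{sec:upper}. The constant cannot be $1$: two equal half-cubes give $(1+\rho)/4$, whereas $\overline P\to\frac14+\frac1{2\pi}\arcsin\rho$.

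\begin{theorem}\label{th:min}
For every $\delta>0$ there is $c_{\rho,\delta}>0$ such that, whenever $2^{\delta n}\le|A|,|B|\le2^{(1-\delta)n}$,
\[
P_{XY}(A\times B)\ge c_{\rho,\delta}\,\underline P .
\]
\end{theorem}

Theorem~\ref{th:min} is the combination of Proposition~\ref{pr:opp} in Section~\ref{sec:balls} and Proposition~\ref{pr:lower} in Section~\ref{sec:lower}.

To make the bounds explicit, let $D(a\|b)$ be the relative entropy between random signs with means $a$ and $b$, and let $D(a)=D(a\|0)$. Define
\begin{equation}\label{eq:def}
\DD(u,v)=\min\{D(R\|P):\EE_RX=u,\ \EE_RY=v\},\qquad
\lambda=\frac{\partial_u\DD}{\dot D(u)},\qquad \mu=\frac{\partial_v\DD}{\dot D(v)},
\end{equation}
where $R$ ranges over laws on $\{\pm1\}^2$. Let $\Omega=\{(u,v)\in(0,1)^2:\rho u<v,\ \rho v<u\}$.

\begin{corollary}\label{co:lin}
Fix $\alpha,\beta\in(0,1)$, and define $u,v\in(0,1)$ by $D(u)=(1-\alpha)\ln2$ and $D(v)=(1-\beta)\ln2$. Over all sets with $|A|=\lfloor2^{\alpha n}\rfloor$ and $|B|=\lfloor2^{\beta n}\rfloor$,
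\begin{align}
\max P_{XY}(A\times B)&\asymp\begin{cases}n^{\frac{\lambda+\mu}2-1}e^{-n\DD(u,v)},&(u,v)\in\Omega,\\ 2^{-n}\min(|A|,|B|),&\text{otherwise},\end{cases}\label{eq:linmax}\\
\min P_{XY}(A\times B)&\asymp n^{\frac{\lambda+\mu}2-1}e^{-n\DD(u,-v)}.\label{eq:linmin}
\end{align}
Here $\lambda,\mu$ are evaluated at $(u,v)$ in \eqref{eq:linmax} and at $(u,-v)$ in \eqref{eq:linmin}, and the constants depend on $\alpha,\beta,\rho$.
\end{corollary}

The bounds of \cite{yac,yubl,yu} are these expressions without the power of $n$. That power is strictly negative in \eqref{eq:linmax} and strictly positive in \eqref{eq:linmin}.

Because Theorem~\ref{th:max} is uniform in the sizes, it also has a dimension-free form. Let $\Phi_\rho(p,q)$ be the probability that two $\rho$-correlated standard Gaussians lie below their $p$- and $q$-quantiles, respectively.

\begin{corollary}\label{co:gauss}
For all $n,A,B$ we have $P_{XY}(A\times B)\le C_\rho\Phi_\rho(\pi(A),\pi(B))$. If $\pi(A)=\pi(B)=p\le1/2$, then
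\begin{equation}\label{eq:sharp}
P_{XY}(A\times B)\lesssim p^{\frac2{1+\rho}}\big(\ln\tfrac1p\big)^{-\frac\rho{1+\rho}} .
\end{equation}
\end{corollary}

Balls attain the order \eqref{eq:sharp} as $n\to\infty$. The bound $\Phi_\rho$ holds with constant $1$ in Gaussian space \cite{borell}, and up to a small additive error for subsets of the cube with small influences \cite{moo}.

\begin{remark}
Suppose two parties extract $k$ uniform bits from $X$ and from $Y$ without communicating. Bogdanov and Mossel \cite{bm} found the best probability of agreement up to a factor $O(\sqrt k)$. Summing \eqref{eq:sharp} over the $2^k$ outputs bounds it by $O(k^{-\rho/(1+\rho)}2^{-k(1-\rho)/(1+\rho)})$. For large $n$, the protocol in \cite{bm} is shown there to achieve a constant times $\Pr(Z>\tau\sqrt{(1-\rho)/(1+\rho)})$, where $Z$ is standard normal and $\Pr(Z>\tau)=2^{-k-2}$. This has the same order, so for fixed $\rho$ their protocol is optimal up to a constant.
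\end{remark}

\begin{remark}
Several ingredients come from earlier work. The entropy form of hypercontractivity goes back to \cite{ag} and was applied to rectangles in \cite{yac,yubl}. Lemmas~\ref{le:stab} and~\ref{le:rev} are quantitative versions of the convexity and concavity theorems of \cite{yu}, whose proofs count critical points as in \cite{nw}. Induction on the dimension with a function of the measures is Bobkov's method \cite{bob}, used for noise stability in \cite{dmn}. Martingale arguments give a related logarithmic gain in Talagrand's convolution problem \cite{el,lgf,sh}; we do not use those results. Our gain comes from the fact that the measures of the sections of $A$ and $B$ must fluctuate as coordinates are revealed. The main work is to compute the cost of this fluctuation with its exact leading constant, uniformly in the sizes.
\end{remark}

\section{Bounds via Balls}\label{sec:balls}

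For $(u,v)\in(-1,1)^2$ the minimum in \eqref{eq:def} is attained by the tilted law
\[
Q(x,y)=Q_{g,h}(x,y)=P(x,y)\frac{(1+Gx)(1+Hy)}{1+\rho GH},\qquad G=\tanh g,\quad H=\tanh h,
\]
whose means are $u$ and $v$. As in any exponential family, $\nabla\DD=(g,h)$ and $\nabla^2\DD=\Sigma^{-1}$, where $\Sigma$ is the covariance matrix of $Q$. Put $\xi=\dot D(u)=\artanh u$, $\eta=\artanh v$ and $w(z)=\artanh(\rho\tanh z)$. Then
\begin{equation}\label{eq:tilt}
u=\frac{G+\rho H}{1+\rho GH},\quad v=\frac{H+\rho G}{1+\rho GH},\quad
\xi=g+w(h),\quad\eta=h+w(g),\quad\lambda=\frac g\xi,\quad\mu=\frac h\eta .
\end{equation}
We use the following functions of $(u,v)$:
\begin{gather*}
\Psi=D(u)+D(v)-\DD,\qquad \Gamma=\DD-\lambda D(u)-\mu D(v),\qquad
\kappa_A=\DD-D(v),\qquad\kappa_B=\DD-D(u),\\
M=\Sigma^{-1}-\diag\Big(\frac\lambda{1-u^2},\frac\mu{1-v^2}\Big)
=\diag\Big(\frac{1-\lambda}{1-u^2},\frac{1-\mu}{1-v^2}\Big)-\nabla^2\Psi .
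\end{gather*}
They satisfy
\begin{equation}\label{eq:trace}
\nabla\Psi=(w(h),w(g))=\big((1-\lambda)\xi,(1-\mu)\eta\big),\qquad \tr(M\Sigma)=2-\lambda-\mu .
\end{equation}
The next lemma is elementary and is proved in the appendix.

\begin{lemma}\label{le:calc}
(a) The function $w$ is odd and increasing. On $[0,\infty)$ it is strictly concave, $w(z)\le\rho z$ and $w(z)\asymp\tanh z$. There $\chi(z)=z/w(z)$ satisfies $\dot\chi(z)\asymp\tanh z$.

(b) The derivatives of $\Psi$ of order at most three are bounded on $(-1,1)^2$, and $\partial_u^2\Psi,\partial_v^2\Psi\le0$.

(c) We have $\kappa_A=g^2f(v,g)\asymp G^2$ and $\kappa_B=h^2f(u,h)\asymp H^2$, where $\ln f$ is Lipschitz.

(d) The region $\Omega$ is $\{g,h>0\}$, and there $\lambda,\mu<1<\lambda+\mu$. If in addition $u\ge v$, then $g\ge h$, $\lambda\ge1/2$ and
\[
u\asymp v\asymp u-\rho v\asymp G,\quad v-\rho u\asymp H,\quad \eta\asymp(1+h)G,\quad
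1-\lambda\asymp\frac Hg,\quad\mu\asymp\frac HG,\quad1-\mu\asymp\frac1{1+h}.
\]

(e) If $u>0>v$, then $g>0>h$ and $\lambda,\mu>1$.
\end{lemma}

We also need a classical fact: a sum of independent Bernoulli variables is unimodal, and if its mean is an integer, then the mean is both its mode and a median \cite{dar,js}.

\begin{lemma}\label{le:ber}
Let $W$ be a sum of independent Bernoulli variables with integer mean $l\ge1$, and let $z>0$. Then
\[
\EE\big[e^{-2z(l-W)};W\le l\big]\gtrsim\big(1+\sqrt l\tanh z\big)^{-1}.
\]
If $W$ is binomial with $n\ge2l$ trials, the two sides have the same order.
\end{lemma}

\begin{proof}
The variance is at most $l$, so by Chebyshev's inequality $0\le l-W\le2\sqrt l$ with probability at least $1/4$. Both $\Pr(W=l-j)$ and $e^{-2zj}$ are nonincreasing in $j\ge0$. Hence the expectation is at least a quarter of the average of $e^{-2zj}$ over $0\le j\le2\sqrt l$, which gives the lower bound. In the binomial case all atoms are $O(l^{-1/2})$, and we sum a geometric series or use the trivial bound $1$.
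\end{proof}

From now on we write
\[
s=-\ln\pi(A),\qquad t=-\ln\pi(B),\qquad L=-\ln P_{XY}(A\times B).
\]
For proper subsets $A,B$, let $k,l\ge1$ be the least radii with $|\BB_k|>|A|$ and $|\BB_l|>|B|$. Note that $|\BB_k|\le\frac{n+1}k|\BB_{k-1}|\le\frac{n+1}k|A|$. If $u_0=1-2k/n>0$, a change of measure to independent signs of mean $u_0$ and Lemma~\ref{le:ber} give
\begin{equation}\label{eq:vol}
0\le s-nD(u_0)=\ln(1+u_0\sqrt k)+O(1+\artanh u_0).
\end{equation}
In particular, if $s=nD(u)+O(1)$ with $u$ in a compact subset of $(0,1)$, then uniformly on that subset
\begin{equation}\label{eq:rad}
n-2k=nu-\frac{\ln n}{2\artanh u}+O(1).
\end{equation}
The same statements hold for $B$.

\begin{proposition}\label{pr:conc}
Let $|A|\le|B|<2^n$, $u=1-2k/n$ and $v=1-2l/n$. If $v\le\rho u$, then $\overline P\gtrsim\pi(A)$. Otherwise $(u,v)\in\Omega$ and
\[
\overline P\gtrsim\pi(A)\pi(B)\,e^{n\Psi(u,v)}\,\frac{1+G\sqrt n}{1+H\sqrt n}.
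\]
\end{proposition}

\begin{proof}
The noise operator preserves nonincreasing functions of the weight. So the ratio $\overline P/(\pi(A)\pi(B))$ does not increase if we first replace $B^*$ by $\BB_l$, and then replace $A^*$ by one point $x$ of weight $k$. That is,
\[
\frac{\overline P}{\pi(A)\pi(B)}\ge\Lambda:=\frac{\Pr(|Y|\le l\mid X=x)}{\pi(\BB_l)}.
\]
If $v\le\rho u$, then $l\ge n(1-\rho u)/2=\EE[|Y|\mid X=x]$. The numerator is then at least $1/2$, and $\pi(\BB_l)\lesssim\pi(B)$ because $l\gtrsim n$. This proves the first claim.

Otherwise $\rho u<v\le u<1$, so $(u,v)\in\Omega$. Changing measure to $Q^{\otimes n}$,
\[
\Lambda=\frac{e^{-n\kappa_B}\,\EE_Q[e^{-2h(l-|Y|)};|Y|\le l\mid X=x]}{e^{-nD(v)}\,\EE_Q[e^{-2\eta(l-|Y|)};|Y|\le l]}.
\]
In both expectations $|Y|$ has mean $l$. Lemma~\ref{le:ber} and $v\asymp G$ give $\Lambda\gtrsim e^{n\Psi}(1+G\sqrt l)/(1+H\sqrt l)$. We may replace $l$ by $n$ here, since $l\asymp n$ if $h\le1$, and $G\asymp H$ if $h>1$.
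\end{proof}

\begin{proposition}\label{pr:opp}
Under the hypothesis of Theorem~\ref{th:min}, define $u>0>v$ by $s=nD(u)$ and $t=nD(v)$. Then $\underline P\le C_{\rho,\delta}\,n^{\frac{\lambda+\mu}2-1}e^{-n\DD(u,v)}$.
\end{proposition}

\begin{proof}
Constants may depend on $\delta$. Put $U=\sum_iX_i-nu$ and $V=nv-\sum_iY_i$. By \eqref{eq:rad}, on $A^*\times(-B^*)$ we have $gU\ge-\frac\lambda2\ln n-C$ and $|h|V\ge-\frac\mu2\ln n-C$. The density of $P^{\otimes n}$ with respect to $Q^{\otimes n}$ is $\exp(-n\DD-gU-|h|V)$. Under $Q^{\otimes n}$, the atoms of $U$ are $O(n^{-1/2})$, and so are the atoms of $V$ given $X$. Thus each atom of $(U,V)$ is $O(1/n)$, and summing two geometric series gives the bound.
\end{proof}

\section{Upper Bound on $P_{XY}(A\times B)$}\label{sec:upper}

Define
\[
N_A=L-t=-\ln\Pr(X\in A\mid Y\in B),\qquad N_B=L-s=-\ln\Pr(Y\in B\mid X\in A).
\]
Theorem~\ref{th:max} rests on the following refinement of hypercontractivity for sets.

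\begin{theorem}\label{th:hc}
For every $n$, all nonempty $A,B$, and every $(u,v)\in\Omega$,
\[
L\ge\lambda s+\mu t+n\Gamma+\frac{1-\lambda}2\ln(1+N_A)+\frac{1-\mu}2\ln(1+N_B)-C .
\]
\end{theorem}

We begin with one coordinate. Fix $(u,v)\in\Omega$, and let $R$ be a law on $\{\pm1\}^2$ with means $(a,b)$, where $a\ge0$. For $g_*\in[0,\infty]$ set
\[
r=\frac{w(g_*)}{w(g)},\qquad h_*=rh,\qquad Q_*=Q_{g_*,h_*}.
\]
A star marks quantities attached to $Q_*$. The $X$-mean of $Q_*$ increases continuously from $0$ to $1$ with $g_*$, and we choose $g_*$ so that it equals $a$. By \eqref{eq:tilt}, the $Y$-mean $b_*$ of $Q_*$ satisfies $\eta_*=\artanh b_*=r\eta$.

\begin{lemma}\label{le:stab}
With this notation,
\[
D(R\|P)-\lambda D(a)-\mu D(b)-\Gamma\ge c(1-\lambda)(G_*^2-G^2)^2+(1-\mu)D(R\|Q_*).
\]
In particular, by symmetry, the left side is nonnegative for every $R$.
\end{lemma}

\begin{proof}
We have
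\begin{equation}\label{eq:pyth}
\begin{aligned}
D(R\|P)&=D(Q_*\|P)+h_*(b-b_*)+D(R\|Q_*),\\
D(b)&=D(b_*)+\eta_*(b-b_*)+D(b\|b_*).
\end{aligned}
\end{equation}
Since $h_*=\mu\eta_*$ and $D(b\|b_*)\le D(R\|Q_*)$, the left side in the lemma is at least $\phi(a)+(1-\mu)D(R\|Q_*)$, where
\[
\phi(a)=\DD(a,b_*)-\lambda D(a)-\mu D(b_*)-\Gamma .
\]
Clearly $\phi(u)=0$. Using $h_*=\mu\eta_*$ and $\lambda w(h)=(1-\lambda)g$, we get
\[
\dot\phi(a)=g_*-\lambda\xi_*=(1-\lambda)\Big[w(g_*)\big(\chi(g_*)-\chi(g)\big)+g\Big(r-\frac{w(rh)}{w(h)}\Big)\Big].
\]
By Lemma~\ref{le:calc}(a), both terms in the bracket have the sign of $g_*-g$, and the first has absolute value $\gtrsim G_*|G_*^2-G^2|$. By \eqref{eq:tilt}, $da/dG_*\ge(1-\rho)/(1+\rho)$. Integrating from $G$ to $G_*$ gives $\phi(a)\gtrsim(1-\lambda)(G_*^2-G^2)^2$.
\end{proof}

Now let $R$ be the law of $(X_n,Y_n)$ conditioned on the rectangle $A\times B$. After negating the last coordinate in both sets if necessary, its means satisfy $a\ge0$. Until the end of the proof of Proposition~\ref{pr:step}, $(X,Y)$ denotes a single pair with law $R$. A prime marks quantities attached to the random sections
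\[
A'=\{x:(x,X)\in A\},\qquad B'=\{y:(y,Y)\in B\},
\]
which are almost surely nonempty. Let $\bar a$ and $\bar b$ be the averages of the last coordinate over $A$ and over $B$. Then
\begin{equation}\label{eq:incr}
s-s'=\ln(1+\bar aX),\qquad t-t'=\ln(1+\bar bY),\qquad L-L'=\ln\frac{R(X,Y)}{P(X,Y)} .
\end{equation}
The three expectations are $D(a)-D(a\|\bar a)$, $D(b)-D(b\|\bar b)$ and $D(R\|P)$. So by Lemma~\ref{le:stab}, the slack $S=\EE[L-L'-\lambda(s-s')-\mu(t-t')]-\Gamma$ satisfies
\begin{equation}\label{eq:slack}
S\ge c(1-\lambda)(G_*^2-G^2)^2+(1-\mu)D(R\|Q_*)+\lambda D(a\|\bar a)+\mu D(b\|\bar b).
\end{equation}
Using only $S\ge0$, induction on $n$ recovers the bound of \cite{yac,yu}:
\begin{equation}\label{eq:yu}
L\ge\lambda s+\mu t+n\Gamma\qquad\text{for all }(u,v)\in\Omega .
\end{equation}

To improve on this, we let $(u,v)$ change along the induction. For $Z\in\mathbb R^2$ let
\[
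F_n(Z)=\sup_{(u,v)\in\Omega}\,(\lambda Z_1+\mu Z_2+n\Gamma).
\]
This function is convex and nondecreasing, and it is finite because $\Gamma\le0$. By Lemma~\ref{le:stab}, $F_n(nD(u),nD(v))\le n\DD(u,v)$ for all $u,v$. For $(u,v)\in\Omega$ equality holds, and the supremum is attained at $(u,v)$. Differentiating this identity twice shows that, at such a point,
\begin{equation}\label{eq:hess}
z^{\mathsf T}(\nabla^2F_n)z=\frac1n\zeta^{\mathsf T}M\zeta,\qquad\zeta=(z_1/\xi,\ z_2/\eta).
\end{equation}
Let $\gamma\in(0,1)$ be a small constant, to be chosen in terms of $\rho$, and put
\[
\psi(z)=\frac12\int_1^{\max(z,1)}\big(1-y^{-\gamma^2}\big)\frac{dy}y .
\]
Then $0\le\psi(z)\le\frac12\ln(1+z)\le\psi(z)+\gamma^{-2}$, and $|\ddot\psi(z)|\le z^{-2}$ for $z>1$. For $\theta=(\theta_A,\theta_B)\in\{0,1\}^2$ set
\[
\psi_A=1+\theta_A\psi(N_A),\qquad\psi_B=1+\theta_B\psi(N_B),\qquad Z=(s-\psi_A,\ t-\psi_B),
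\]
\begin{equation}\label{eq:E}
\cE_\theta=F_n(Z)+\psi_A+\psi_B-L=\sup_\Omega\big\{\lambda s+\mu t+n\Gamma-L+(1-\lambda)\psi_A+(1-\mu)\psi_B\big\}.
\end{equation}
Theorem~\ref{th:hc} says that $\cE_{(1,1)}$ is bounded above. The switches $\theta$ allow us to drop the correction for a set once that set is very sparse.

\begin{proposition}\label{pr:step}
There are $\gamma$ and $C_0$, depending only on $\rho$, such that for all $n\ge1$, all nonempty $A,B$ and all $\theta$, at least one of the following holds:
\begin{enumerate}
\item[(i)] $\cE_\theta\le C_0$;
\item[(ii)] $\cE_\theta\le\cE_{\vartheta}+C_0$ for some $\vartheta$ with fewer ones than $\theta$;
\item[(iii)] $\cE_\theta\le\EE\,\cE_\theta'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (i) and (ii) fail. The constants $c,C$ below do not depend on $\gamma$. We choose $\gamma$ small and then $C_0$ large.

\emph{Step 1: the base point.} Define $u,v\in[0,1)$ by $nD(u)=\max(Z_1,0)$ and $nD(v)=\max(Z_2,0)$. This is possible because $Z_i\le n\ln2-1$. By symmetry assume $u\ge v$. If $u=0$, then $F_n(Z)\le0$, so $\cE_\theta\le2+2\psi(L)-L\le2$. If $u>0$ and $v\le\rho u$, then $F_n(Z)\le n\DD(u,\rho u)=nD(u)=Z_1$, so $\cE_\theta\le\psi_B-N_B\le1$. Hence $(u,v)\in\Omega$, Lemma~\ref{le:calc}(d) applies, and the supremum in \eqref{eq:E} is attained at $(u,v)$. All single-letter quantities now refer to this point. Put
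\[
N=nH^2 .
\]
By \eqref{eq:yu} and $F_n(Z)=n\DD(u,v)$,
\begin{equation}\label{eq:base}
\cE_\theta\le(1-\lambda)\psi_A+(1-\mu)\psi_B,\qquad
n\kappa_A=N_A-\psi_A+\cE_\theta,\qquad n\kappa_B=N_B-\psi_B+\cE_\theta .
\end{equation}
As $\cE_\theta>0$, it follows that $N_A\lesssim1+nG^2=1+N(G/H)^2$ and $N_B\lesssim1+N$. Since $(H/g)\ln(G/H)\le1$, we obtain
\begin{equation}\label{eq:corr}
(1-\lambda)\psi_A\lesssim1+\frac Hg\ln(2+N),\qquad(1-\mu)\psi_B\lesssim\frac{\ln(2+N)}{1+h}.
\end{equation}
In particular $C_0<\cE_\theta\lesssim\ln(2+N)$. By taking $C_0$ large we may therefore assume that $N$ exceeds any given function of $\rho$ and $\gamma$. Then \eqref{eq:base} gives
\begin{equation}\label{eq:clock}
N_A=n\kappa_A+O(\ln(nG^2))\gtrsim N,\qquad N_B=n\kappa_B+O(\ln N)\asymp N .
\end{equation}
If $h>\gamma^2\ln N$, then both terms in \eqref{eq:corr} are $O(\gamma^{-2})$, and (i) holds. If $g>\gamma\ln N$ and $\theta_A=1$, then setting $\theta_A$ to $0$ lowers \eqref{eq:E} by at most $(1-\lambda)\psi_A=O(\gamma^{-1})$, and (ii) holds. So $h\le\gamma^2\ln N$, and we are in one of two cases:
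\[
\text{Case I: } g\le\gamma\ln N;\qquad\qquad\text{Case II: } g>\gamma\ln N\text{ and }\theta_A=0 .
\]
We write $\tO(x)$ for a quantity of absolute value at most $N^{C\gamma^2}x$. This notation absorbs constants and fixed powers of $\ln N$, $e^h$ and $1/(1-\mu)$.

Define the Jensen gap and the loss by
\[
\cJ=\EE F_{n-1}(Z')-F_{n-1}(\EE Z')\ge0,\qquad
\cL=(1-\lambda)\EE[\psi_A-\psi_A']+(1-\mu)\EE[\psi_B-\psi_B'].
\]
Since $F_{n-1}(\EE Z')\ge\lambda\EE Z_1'+\mu\EE Z_2'+(n-1)\Gamma$, we have $\EE\cE_\theta'-\cE_\theta\ge S+\cJ-\cL$. It remains to prove that $\cL\le S+\cJ$, and for this we may assume $S<\cL$.

\emph{Step 2: the loss.} Let $\omega(y)=y+e^{-y}-1\ge0$. For large $z$ and $y\le\sqrt z$ we have $y^2\lesssim\sqrt z\,\omega(y)$. Hence, by Taylor's theorem, for large $z$ and all $y\le z$,
\begin{align*}
\psi(z)-\psi(z-y)&\le\dot\psi(z)y+Cz^{-3/2}\omega(y)+\mathbf 1\{y>\sqrt z\}\ln z,\\
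\big(\psi(z)-\psi(z-y)\big)^2&\le Cz^{-3/2}\omega(y)+\mathbf 1\{y>\sqrt z\}\ln^2z .
\end{align*}
Put $k_A=D(R\|P)-D(b)\ge0$ and $k_B=D(R\|P)-D(a)\ge0$. We apply the two inequalities with $z=N_B$ and with $y$ equal to
\[
K=N_B-N_B'=\ln\frac{R(X,Y)}{(1+\bar aX)P(X,Y)}.
\]
As $\EE e^{-K}\le1$, we have $\EE\omega(K)\le\EE K=k_B+D(a\|\bar a)$. Moreover $K\le K_0+\ln\frac2{1-\rho}$, where $K_0=\ln\frac{1+aX}{1+\bar aX}$ satisfies $\EE\omega(K_0)\le D(a\|\bar a)$. Markov's inequality gives $\Pr(K>\sqrt z)\lesssim D(a\|\bar a)/\sqrt z$. Therefore
\begin{align}
\EE[\psi(N_B)-\psi(N_B')]&\le\big(\dot\psi(N_B)+CN_B^{-3/2}\big)k_B+N^{-1/3}D(a\|\bar a),\nonumber\\
\EE\big(\psi(N_B)-\psi(N_B')\big)^2&\le N^{-1/3}\big(k_B+D(a\|\bar a)\big).\label{eq:fluct}
\end{align}
The same bounds hold with $N_A$, $k_A$ and $D(b\|\bar b)$. By \eqref{eq:slack} and $\lambda+\mu>1$, we have $(1-\mu)D(a\|\bar a)+(1-\lambda)D(b\|\bar b)\le S$. Using \eqref{eq:clock} and $\dot\psi(z)=(1-z^{-\gamma^2})/(2z)$, we conclude that
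\begin{equation}\label{eq:loss}
\cL\le\frac S2+\frac1{2n}\Big[\theta_A(1-\lambda)\frac{k_A}{\kappa_A}+(1-\mu)\big(1-cN^{-\gamma^2}\big)\frac{k_B}{\kappa_B}\Big].
\end{equation}

\emph{Step 3: the shape of the step.} When $G$ is small, $r$ may be far from $1$, so we keep all errors proportional to the appropriate power of $r$. Note that $rG\asymp G_*\le1$. By \eqref{eq:pyth},
\begin{align*}
k_A-\kappa_{A*}&=D(R\|Q_*)-D(b\|b_*)-rw(g)(b-b_*)=\tO(S+rG\sqrt S),\\
k_B-\kappa_{B*}&=D(R\|Q_*)+rh(b-b_*)=\tO(S+rH\sqrt S),
\end{align*}
where we used \eqref{eq:slack} and Pinsker's inequality. Also $\kappa_{A*}=O(r^2G^2)$ and $\kappa_{B*}=\tO(r^2H^2)$. So $S<\cL$ and \eqref{eq:loss} give $S=\tO(r^2/n+S/N)$, and hence
\begin{equation}\label{eq:small}
S=\tO(r^2/n),\qquad \frac{k_A-\kappa_{A*}}{\kappa_A}=\tO(r^2N^{-1/2}),\qquad\frac{k_B-\kappa_{B*}}{\kappa_B}=\tO(r^2N^{-1/2}).
\end{equation}
We insert this bound on $S$ into \eqref{eq:slack}. The first term gives
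\[
(G_*-G)^4\le(G_*^2-G^2)^2=\tO\Big(\frac g{nG^2H}\Big)=\tO(N^{-1/2}).
\]
Indeed, if $g\le1$ the fraction is $O(1/N)$. If $g>1$ it is $O(\ln n/\sqrt{nN})$, because $D(u)\le\ln2-1/n$ forces $g\le\xi\lesssim\ln n$. The other terms of \eqref{eq:slack}, together with $\mu\asymp H/G$ and $nGH\ge N$, give
\begin{equation}\label{eq:mis}
D(R\|Q_*)+D(a\|\bar a)+D(b\|\bar b)=\tO(r^2G^2/N).
\end{equation}
Put $\epsilon=N^{-1/8}$. Since $|r-1|\lesssim|G_*-G|/G$ and $h=\tO(G)$, we find that
\[
|G_*-G|,\quad|h_*-h|,\quad\|R-Q\|_1\quad\text{are all }\tO(\epsilon).
\]
By \eqref{eq:mis} and Pinsker's inequality, $|\bar a-a|$ and $|\bar b-b_*|$ are $\tO(rGN^{-1/2})$. As $\artanh b_*=r\eta\le h+O(1)$ and $G\lesssim\eta$, it follows that $\artanh\bar b=r\eta(1+\tO(\epsilon))$.

Let $z=Z'-\EE Z'$. By \eqref{eq:incr}, $z_2=-(Y-b)\artanh\bar b-(\psi_B'-\EE\psi_B')$. By \eqref{eq:fluct}, the last term has $L^2(R)$ norm $\tO(rGN^{-1/6})$. Together with Lemma~\ref{le:calc}(c) and \eqref{eq:small}, this shows that in both cases
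\begin{equation}\label{eq:B}
k_B/\kappa_B=r^2(1+\tO(\epsilon)),\qquad\|z_2/\eta+r(Y-b)\|_2=\tO(r\epsilon).
\end{equation}

In Case I, write $\epsilon_1$ for any quantity of absolute value at most $N^{C\gamma}\epsilon$. Since $1-G\ge N^{-2\gamma}$, we have $g_*-g=\epsilon_1$. The identities
\[
g_*=rg\,\frac{\chi(g_*)}{\chi(g)},\qquad w(h_*)=rw(h)\,\frac{\chi(h)}{\chi(h_*)}
\]
then give $g_*=rg(1+\epsilon_1)$ and $\artanh a=\xi_*=r\xi(1+\epsilon_1)$. The bound on $|\bar a-a|$ gives $\artanh\bar a=r\xi(1+\epsilon_1)$. Now $z_1=-(X-a)\artanh\bar a-(\psi_A'-\EE\psi_A')$, so \eqref{eq:fluct} for $N_A$, Lemma~\ref{le:calc}(c) and \eqref{eq:small} yield
\begin{equation}\label{eq:A1}
k_A/\kappa_A=r^2(1+\epsilon_1),\qquad\|z_1/\xi+r(X-a)\|_2=r\epsilon_1 .
\end{equation}

In Case II we have $r=1+\tO(\epsilon)$, and $1-u$, $1-a$, $1-\bar a$ are all $O(N^{-2\gamma})$. Since $\psi_A'=1$,
\begin{equation}\label{eq:A2}
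z_1=D(a)-D(a\|\bar a)-\ln(1+\bar a)=O(N^{-\gamma})\qquad\text{on }\{X=1\}.
\end{equation}

\emph{Step 4: the Jensen gap.} Let $\mathcal G$ be all of $\{\pm1\}^2$ in Case I, and the event $\{X=1\}$ in Case II. Each point of $\mathcal G$ has mass at least $N^{-C\gamma}$ under $Q$, and hence under $R$. So \eqref{eq:B}--\eqref{eq:A2} give $|z|\le N^{C\gamma}$ on $\mathcal G$. Also $|\EE Z'-Z|=O(1)$ by \eqref{eq:incr}, \eqref{eq:fluct} and \eqref{eq:mis}.

Fix an outcome in $\mathcal G$ and a point on the segment from $\EE Z'$ to $Z'$. This point is within $\sqrt N$ of $Z$. Its coordinates are positive, since $Z_i\asymp nG^2\ge N$, and they are at most $(n-1)\ln2-1$. It therefore equals $(n-1)(D(\hat u),D(\hat v))$ for some $\hat u,\hat v\in(0,1)$. From $|D(\hat u)-D(u)|\ge u|\hat u-u|/2$ and the same inequality for $v$,
\[
|\hat u-u|+|\hat v-v|\lesssim\frac{\sqrt N}{nG}\le HN^{-1/2}.
\]
By Lemma~\ref{le:calc}(d), $(\hat u,\hat v)\in\Omega$. A hat marks quantities at this point. By \eqref{eq:trace} and Lemma~\ref{le:calc}(b), each of
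\[
\hat\eta/\eta-1,\qquad\hat\mu-\mu,\qquad(1-\hat v^2)^{-1}-(1-v^2)^{-1}
\]
is $\tO(N^{-1/2})$. In Case I the corresponding differences for $\xi,\lambda,u$, and hence the entries of $\hat M-M$, are at most $N^{C\gamma-1/2}$ in absolute value. The entries of $M$ are then at most $N^{C\gamma}$ in absolute value.

The gap $\cJ$ is the expectation of $F_{n-1}(Z')-F_{n-1}(\EE Z')-\nabla F_{n-1}(\EE Z')\cdot z$. This variable is nonnegative by convexity. On $\mathcal G$, by \eqref{eq:hess}, it equals $\hat\zeta^{\mathsf T}\hat M\hat\zeta/(2(n-1))$ at some point of the segment, where $\hat\zeta=(z_1/\hat\xi,z_2/\hat\eta)$.

In Case I the covariance matrix of $R$ is $\Sigma+\tO(\epsilon)$. So \eqref{eq:B}, \eqref{eq:A1} and \eqref{eq:trace} give
\[
2n\cJ\ge r^2\big(\tr(M\Sigma)+\epsilon_1\big)=r^2(2-\lambda-\mu+\epsilon_1).
\]
In Case II, Lemma~\ref{le:calc}(b) gives
\[
\hat\zeta^{\mathsf T}\hat M\hat\zeta\ge\frac{1-\hat\mu}{1-\hat v^2}\hat\zeta_2^2-C|\hat\zeta_1\hat\zeta_2|.
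\]
Here $\hat\xi\ge1$ and $\EE[(Y-b)^2;X=1]=1-v^2+O(N^{-2\gamma})$. So \eqref{eq:B} and \eqref{eq:A2} give $2n\cJ\ge r^2(1-\mu-\tO(N^{-\gamma}))$.

For small $\gamma$ we have $|\epsilon_1|\le N^{-\gamma}$. We now compare with \eqref{eq:loss}, using \eqref{eq:B} and, when $\theta_A=1$, \eqref{eq:A1}. In both cases
\[
S+\cJ-\cL\ge\frac{r^2}{2n}\Big(c(1-\mu)N^{-\gamma^2}-N^{C\gamma^2-\gamma}\Big).
\]
Since $1-\mu\gtrsim1/\ln N$, this is nonnegative once $\gamma$ is small and $N$ is large. Thus (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hc}]
By \eqref{eq:yu} and \eqref{eq:E}, $\cE_\theta\le2$ if $\theta=(0,0)$ or $n=0$. Proposition~\ref{pr:step} and induction on $n+\theta_A+\theta_B$ give $\cE_\theta\le2+(\theta_A+\theta_B)C_0$. Take $\theta=(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}]
We may assume $|A|\le|B|<2^n$. Take $u,v$ as in Proposition~\ref{pr:conc}. If $v\le\rho u$, the claim follows from $P_{XY}(A\times B)\le\pi(A)$. Otherwise put $\sigma=s-nD(u)$ and $\tau=t-nD(v)$. By \eqref{eq:vol} these are nonnegative. Since $(1-\lambda)\xi$ and $(1-\mu)\eta$ are bounded, \eqref{eq:vol} also gives
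\[
(1-\lambda)\sigma\le(1-\lambda)\ln(1+G\sqrt n)+C,\qquad(1-\mu)\tau\le(1-\mu)\ln(1+G\sqrt n)+C .
\]
By \eqref{eq:yu} and $(1-\lambda)G\lesssim H$,
\begin{align*}
N_A&\ge n\kappa_A-(1-\mu)\tau\ge cnG^2-G\sqrt n-C,\\
N_B&\ge n\kappa_B-(1-\lambda)\sigma\ge cnH^2-CH\sqrt n-C.
\end{align*}
As $N_A,N_B\ge0$, we get $1+N_A\gtrsim(1+G\sqrt n)^2$ and $1+N_B\gtrsim(1+H\sqrt n)^2$. Theorem~\ref{th:hc} now gives
\begin{align*}
s+t-L&\le n\Psi+(1-\lambda)\big(\sigma-\tfrac12\ln(1+N_A)\big)+(1-\mu)\big(\tau-\tfrac12\ln(1+N_B)\big)+C\\
&\le n\Psi+\ln\frac{1+G\sqrt n}{1+H\sqrt n}+C,
\end{align*}
where we used $G\ge H$. By Proposition~\ref{pr:conc}, the right side is at most $s+t+\ln\overline P+C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:gauss}]
Appending free coordinates changes none of $\pi(A)$, $\pi(B)$ and $P_{XY}(A\times B)$. As their number grows, $\overline P\to\Phi_\rho(\pi(A),\pi(B))$ by the central limit theorem. For \eqref{eq:sharp}, let $u=v\to0$, so that $\lambda=\mu\to1/(1+\rho)$ and $\Gamma\to0$. Then \eqref{eq:yu} gives $N_A=N_B\ge\frac{1-\rho}{1+\rho}\ln\frac1p$, and Theorem~\ref{th:hc} gives the claim.
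\end{proof}

\section{Lower Bound on $P_{XY}(A\times B)$}\label{sec:lower}

Let $A,B$ be as in Theorem~\ref{th:min}, and define $u>0>v$ by $s=nD(u)$ and $t=nD(v)$. Then $(u,v)$ lies in a compact subset of $(0,1)\times(-1,0)$ determined by $\delta$. In this section constants may depend on $\delta$. For $(a,b)\in[-1,1]^2$ put
\[
\Delta(a,b)=\lambda D(a)+\mu D(b)+\Gamma-\DD(a,b).
\]

\begin{lemma}\label{le:rev}
The matrix $-M=\nabla^2\Delta(u,v)$ is positive definite, and $\Delta(a,b)\gtrsim\operatorname{dist}((a,b),\{\pm(u,v)\})^2$.
\end{lemma}

\begin{proof}
We have $\Delta=(\lambda-1)D(a)+(\mu-1)D(b)+\Psi(a,b)+\Gamma$ with $\lambda,\mu>1$. Since $\Psi$ is Lipschitz and $D$ has infinite slope at $\pm1$, every minimizer is interior. Let $(g_0,h_0)$ be the tilts of an interior point. There
\[
\nabla\Delta=\big((\lambda-1)g_0+\lambda w(h_0),\ (\mu-1)h_0+\mu w(g_0)\big).
\]
This vanishes exactly when $h_0=hw(g_0)/w(g)$ and $g_0$ is a fixed point of
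\[
T(z)=\frac g{w(h)}\,w\Big(\frac{h\,w(z)}{w(g)}\Big).
\]
The map $T$ is odd, and it is increasing and strictly concave on $[0,\infty)$. So its fixed points are $0$ and $\pm g$, and $\dot T(0)>1>\dot T(g)$.

At a critical point, the Jacobian determinant of $\nabla\Delta$ with respect to $(g_0,h_0)$ is $(\lambda-1)(\mu-1)(1-\dot T(g_0))$, and $\det\nabla^2\Delta$ has the same sign. Hence the origin is a saddle. The only minimizers are therefore $\pm(u,v)$, where $\Delta=0$ and the Hessian is nonsingular, hence positive definite. The quadratic bound follows by compactness, uniformly in $(u,v)$.
\end{proof}

\begin{proposition}\label{pr:lower}
We have $P_{XY}(A\times B)\ge c_{\rho,\delta}\,n^{\frac{\lambda+\mu}2-1}e^{-n\DD(u,v)}$.
\end{proposition}

\begin{proof}
We couple a uniform point $X$ of $A$ with a uniform point $Y$ of $B$, one coordinate at a time. Let $a_i$ be the average of the $i$th coordinate over the points of $A$ that begin with $X_1,\dots,X_{i-1}$, and define $b_i$ likewise for $B$. Given the joint past $\mathcal F_{i-1}$, draw $(X_i,Y_i)$ from the law attaining $\DD(a_i,b_i)$. Almost surely
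\begin{equation}\label{eq:pin}
\sum_i\ln(1+a_iX_i)=nD(u),\qquad\sum_i\ln(1+b_iY_i)=nD(v).
\end{equation}
The coupling is supported on $A\times B$, so its relative entropy with respect to $P^{\otimes n}$ is at least $L$. Put $\Delta_i=\Delta(a_i,b_i)$. By the chain rule and the expectation of \eqref{eq:pin},
\begin{equation}\label{eq:chain}
L\le\sum_i\EE\,\DD(a_i,b_i)=n\DD(u,v)-\sum_i\EE\Delta_i .
\end{equation}

Give $\mathbb R^2$ the inner product defined by $-M$, and let
\[
\zeta_i=\Big(\frac{\ln(1+a_iX_i)-D(u)}\xi,\ \frac{\ln(1+b_iY_i)-D(v)}\eta\Big),\qquad
d_i=\EE[\zeta_i\mid\mathcal F_{i-1}],\qquad e_i=\zeta_i-d_i .
\]
By \eqref{eq:pin}, $\sum_i\zeta_i=0$. The conditional fourth moments of $\zeta_i$ are bounded, because $p\ln^4p$ is bounded on $(0,1]$. With $q_i=\sqrt{2\Delta_i}$, which is also bounded, we claim that
\begin{equation}\label{eq:loc}
\|d_i\|\le q_i+Cq_i^2,\qquad\EE[\|e_i\|^2\mid\mathcal F_{i-1}]\ge\lambda+\mu-2-C_1q_i .
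\end{equation}
If $(a_i,b_i)$ is near $(u,v)$, then Lemma~\ref{le:rev} and Taylor's theorem give $\|(a_i-u,b_i-v)\|=q_i+O(q_i^2)$ and $d_i=(a_i-u,b_i-v)+O(q_i^2)$. The conditional covariance of $e_i$ is $\Sigma+O(q_i)$, so \eqref{eq:loc} follows from \eqref{eq:trace}. Negating $(a_i,b_i)$ does not change the law of $\zeta_i$, which covers a neighborhood of $-(u,v)$. Elsewhere $q_i\gtrsim1$ and \eqref{eq:loc} is trivial.

We test the drifts $d_i$ against the predictable process $y_i=-\sum_{j<i}e_j/(n-j)$, the discrete analogue of the drift of a Brownian bridge. Put $V=\sum_{j<n}\EE\|e_j\|^2/(n-j)$. By orthogonality, $\sum_i\EE\|y_i\|^2=V$. Since $\sum_{i>j}\zeta_i=-\sum_{i\le j}\zeta_i$, also
\[
\sum_i\EE\langle y_i,d_i\rangle=\sum_i\EE\langle y_i,\zeta_i\rangle
=\sum_{j<n}\frac1{n-j}\,\EE\Big\langle e_j,\sum_{i\le j}\zeta_i\Big\rangle=V .
\]
Let $\epsilon_i=C_1/(n-i+1)$. Then
\begin{equation}\label{eq:dual}
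\langle y_i,d_i\rangle-\tfrac12\|y_i\|^2+\epsilon_iq_i-\Delta_i
\le-\tfrac12(q_i-\|y_i\|)^2+C\|y_i\|q_i^2+\epsilon_iq_i
\le C'\big(\|y_i\|^3+\epsilon_i^{3/2}\big).
\end{equation}
To see the last inequality, take $C_2$ large. As $q_i$ is bounded, the middle expression is nonpositive when $q_i\ge C_2(\|y_i\|+\epsilon_i)$. In the opposite case, drop the square and use Young's inequality.

By the Burkholder and Minkowski inequalities, $\EE\|y_i\|^4\lesssim(\sum_{j<i}(n-j)^{-2})^2\lesssim(n-i+1)^{-2}$. So the expectations of the right side of \eqref{eq:dual} have a bounded sum. Summing \eqref{eq:dual} and using \eqref{eq:loc},
\[
\sum_i\EE\Delta_i\ge\frac V2+\sum_i\epsilon_i\EE q_i-C\ge\frac{\lambda+\mu-2}2\ln n-C .
\]
Substituting into \eqref{eq:chain} finishes the proof.
\end{proof}

Propositions~\ref{pr:opp} and~\ref{pr:lower} prove Theorem~\ref{th:min}.

\medskip
\begin{proof}[Proof of Corollary~\ref{co:lin}]
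The same two propositions give \eqref{eq:linmin}, since rounding the sizes moves $(u,v)$ by $O(1/n)$. For \eqref{eq:linmax} assume $u\ge v$ and let $n$ be large. If $(u,v)\in\Omega$, then $N_A,N_B\gtrsim n$ by \eqref{eq:yu}, and Theorem~\ref{th:hc} gives the upper bound. By \eqref{eq:rad} and \eqref{eq:trace},
\[
n\Psi(1-2k/n,\,1-2l/n)=n\Psi(u,v)-\frac{2-\lambda-\mu}2\ln n+O(1),
\]
so Proposition~\ref{pr:conc} gives the matching lower bound. If $v\le\rho u$, then \eqref{eq:rad} shows that $1-2l/n\le\rho(1-2k/n)$, and the first part of Proposition~\ref{pr:conc} applies.
\end{proof}

\begin{remark}
We have not tracked the dependence of the constants on $\rho$. We also leave open whether the constant in Theorem~\ref{th:min} can be taken independent of $\delta$, and whether the constants in Theorems~\ref{th:max} and~\ref{th:min} can be replaced by $1+o(1)$ when $|A|$ and $|B|$ are the volumes of balls whose radii are fixed fractions of $n$ below $1/2$.
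\end{remark}

\appendix[Proof of Lemma~\ref{le:calc}]

Put $J=\artanh\rho$.

(a) We have $\dot w(z)=\rho/(1+(1-\rho^2)\sinh^2z)$ and $w(\infty)=J$, which gives the claims about $w$. By strict concavity, $\dot\chi=(w-z\dot w)/w^2$ is positive on $(0,\infty)$. It is asymptotic to $2(1-\rho^2)z/(3\rho)$ at $0$ and tends to $1/J$ at infinity.

(b) The map $(G,H)\mapsto(u,v)$ in \eqref{eq:tilt} is smooth on $[-1,1]^2$. Its Jacobian determinant is
\[
\frac{(1-\rho^2)(1-\rho^2G^2H^2)}{(1+\rho GH)^4}\gtrsim1 .
\]
So its inverse has bounded derivatives of each order, and the same holds for $\nabla\Psi=(\artanh\rho H,\artanh\rho G)$. Also $\partial_u^2\Psi=1/\Sigma_{11}-(\Sigma^{-1})_{11}\le0$, and likewise for $v$.

(c) The quantity $\kappa_B$ is the conditional relative entropy of $Q_{Y|X}$ with respect to $P_{Y|X}$. Given $X=x$, these laws have means $\tanh(Jx+h)$ and $\tanh(Jx)$. Hence $\kappa_B=h^2f(u,h)$ with
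\[
f(u,h)=\sum_{x=\pm1}\frac{1+ux}2\int_0^1y\sech^2(Jx+hy)\,dy .
\]
Since $\ln\sech^2$ is $2$-Lipschitz, the two integrals are comparable and $\ln f$ is Lipschitz. For the same reason $\kappa_B\asymp\int_0^{|h|}y\sech^2y\,dy\asymp H^2$. The claims for $\kappa_A$ follow by symmetry.

(d), (e) By \eqref{eq:tilt},
\[
(u-\rho v,\ v-\rho u)=\frac{1-\rho^2}{1+\rho GH}\,(G,H).
\]
This determines the signs of $g$ and $h$, and shows that $u\ge v$ implies $g\ge h$. Since $1-\lambda=w(h)/\xi$ and $1-\mu=w(g)/\eta$, it also proves (e) and shows that $\lambda,\mu<1$ on $\Omega$. There $(1-\lambda)(1-\mu)/(\lambda\mu)=w(g)w(h)/(gh)<1$, so $\lambda+\mu>1$. If $g\ge h>0$, then $g\le\xi\le2g$. Also $\eta\asymp G$ for $h\le1$, while $\eta\asymp h$ and $G\asymp1$ for $h>1$. The remaining estimates follow from these and \eqref{eq:tilt}.

\end{document}
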